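\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\ug{\underline{\gamma}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\tilde{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{\bf Sharp two-sided estimates for general parabolic operators in dimension $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be the fundamental solution of $\nu(x)u_t-(a(x)u_x)_x=r(x)u$ on $\R$, where $a,\nu>0$ and $1/a$, $\nu$, $r$ are locally integrable. From positive solutions of the associated ordinary differential equation, we build a function $V$ such that
$$\forall t>0,\ x,y\in\R,\qquad \sqrt{\pi/6}\;V(t,x,y)\le U(t,x,y)\le\sqrt{\pi}\;V(t,x,y).$$
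The same function appears on both sides, and the constants do not depend on the equation. The proof splits $U$ into pieces that are log-concave in time. We also obtain an asymptotic equivalent of $U$ with a universal error bound. For bounded coefficients, we carry out the optimization in the spectral parameter left open by Nadin, whose Gaussian estimates follow as a corollary. Lastly, we show that these Gaussian estimates are false in every dimension $N\ge2$.
\end{abstract}

\noindent{\bf Key-words:} Gaussian estimates, fundamental solution, saddle point, log-concavity, generalized eigenfunctions.

\smallskip
\noindent{\bf AMS classification:} 35K08; 35K10; 35B40; 34B24

\section{Introduction and main results}

\subsection{State of the art on two-sided estimates}

Our subject is the equation
\begin{equation}\label{eq}
\nu(x)u_t-\big(a(x)u_x\big)_x=r(x)u,\qquad t>0,\ x\in\R.
\end{equation}
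Its coefficients are real and measurable, and satisfy
\begin{equation}\label{H1}
a>0 \hbox{ and } \nu>0 \hbox{ a.e.},\qquad 1/a,\ \nu,\ r\in L^1_{loc}(\R).
\end{equation}
Some statements require the stronger hypothesis
\begin{equation}\label{H2}
\exists\mu\ge1,\qquad 1/\mu\le a\le\mu,\quad 1/\mu\le\nu\le\mu,\quad |r|\le\mu\quad\hbox{a.e.}
\end{equation}
Set $Lu:=\nu^{-1}((au')'+ru)$. For a bounded interval $I$, let $\lambda(I)$ be the largest Dirichlet eigenvalue of $L$ in $I$, and let $U^I(t,x,y)$ be the Dirichlet fundamental solution with initial datum $\delta_y/\nu$. We define $U:=\sup_IU^I$ and $\ug:=\sup_I\lambda(I)$. The kernel $U$ is symmetric in $(x,y)$, and under (\ref{H2}) it is the usual fundamental solution.

Under (\ref{H2}), the theorem of Aronson \cite{Aronson,FS}, applied in the variable $\int_0^x\nu$, gives $C=C(\mu)$ such that
\begin{equation}\label{Aronson}
\frac1{C\sqrt t}\,e^{-C|x-y|^2/t-\mu^2t}\le U(t,x,y)\le\frac C{\sqrt t}\,e^{-|x-y|^2/Ct+\mu^2t}.
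\end{equation}
Lower order terms were further studied by Norris and Stroock \cite{NS}. For periodic coefficients, global estimates and exact asymptotics are due to Norris \cite{Norris} and Tsuchida \cite{Tsuchida}. For bounded, stationary and mixing random potentials, precise large deviation estimates above a critical velocity underlie the works of \v Cern\'y and Drewitz \cite{CD} (on $\mathbb Z$) and of Drewitz and Schmitz \cite{DS}.

The closest earlier work is that of Nadin \cite{Nadin}, which assumes no such structure. For $\gamma>\ug$, let $\phi_\gamma$ and $\tilde\phi_\gamma$ be the positive solutions of $L\phi=\gamma\phi$, $\phi(0)=1$, that are minimal at $+\infty$ and at $-\infty$ respectively. Under (\ref{H2}) these are the decaying solutions used in \cite{Nolen,Nadin}. Put
$$W_\gamma:=a(\tilde\phi_\gamma'\phi_\gamma-\phi_\gamma'\tilde\phi_\gamma)\in(0,\infty),\qquad T_\gamma:=-W_\gamma\,\partial_\gamma\ln\phi_\gamma.$$
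The main theorem of \cite{Nadin} states that, under (\ref{H2}) with $\nu\equiv1$, there is a constant $C$ depending on $\gamma$ such that
\begin{equation}\label{Nadin}
\frac{e^{-C|T_\gamma(x)-T_\gamma(y)-W_\gamma t|^2/t}}{C\sqrt t}\le e^{-\gamma t}\frac{\phi_\gamma(y)}{\phi_\gamma(x)}\,U(t,x,y)\le\frac{C\,e^{-|T_\gamma(x)-T_\gamma(y)-W_\gamma t|^2/Ct}}{\sqrt t}.
\end{equation}
The two sides are comparable only within distance $O(\sqrt t)$ of the curve $T_\gamma(x)-T_\gamma(y)=W_\gamma t$. At distance of order $t$ from it, they differ by a factor that is exponential in $t$. The optimization of (\ref{Nadin}) in $\gamma$ and its extension to higher dimensions are left open in \cite{Nadin}. We remove the exponential gap everywhere, and we address both questions.

\subsection{Statement of the results for general coefficients}

Let $S_\gamma(\alpha,\cdot)$ be the solution of $Ls=\gamma s$ with $s(\alpha)=0$ and $(as')(\alpha)=1$. For $\alpha<y\le x<\beta$ and $\gamma>\lambda(\alpha,\beta)$, consider the positive quantities
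\begin{equation}\label{defF}
F_1(\gamma):=\frac{S_\gamma(\alpha,y)\,S_\gamma(x,\beta)}{S_\gamma(\alpha,\beta)^3},\qquad
F_2(\gamma):=\frac{S_\gamma(\alpha,x)\,S_\gamma(y,\beta)}{S_\gamma(\alpha,\beta)^3}.
\end{equation}
We shall see that for $F=F_1$ or $F_2$ and for every $t>0$, the function $\gamma\mapsto e^{\gamma t}F(\gamma)$ has a unique minimizer $\gamma_t$ in $(\lambda(\alpha,\beta),\infty)$. Its saddle point value is
$$\E[F](t):=\frac{e^{\gamma_tt}F(\gamma_t)}{\sqrt{2\pi(\ln F)''(\gamma_t)}}.$$

\begin{thm}\label{thm:main}
Assume (\ref{H1}). For $t>0$ and $y\le x$, let
$$V(t,x,y):=\int_x^{\infty}\!\!\int_{-\infty}^y\Big(\E[F_1](t)+\E[F_2](t)\Big)\frac{d\alpha\,d\beta}{a(\alpha)a(\beta)}.$$
Then, for all $t>0$ and $y\le x$,
$$\sqrt{\pi/6}\;V(t,x,y)\le U(t,x,y)\le\sqrt\pi\;V(t,x,y).$$
\end{thm}

Thus $U$ is determined within a factor $\sqrt6<2.5$ for all times, all points and all coefficients. If $\ug=+\infty$, the inequalities are understood in $[0,+\infty]$. Restricting $(\alpha,\beta)$ to the subintervals of a given interval, one gets the same estimate for the Dirichlet problem there. Notice that $\gamma_t$ may lie below $\ug$, where no positive solution exists on the whole line.

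In the Feynman--Kac picture, $\alpha$ and $\beta$ are the minimum and the maximum of the path. Decomposing along them is classical (see \cite{BS}). The key observation is that each of the two resulting pieces is \emph{log-concave in time}, although $U$ is not: on the diagonal it is log-convex.

The other ingredients are known. Product formulas for hitting times of diffusions, and their consequences on the shape of the densities, are found in \cite{Kent,Yam90,JS,Kwasnicki}. Log-concave laws in the class that we meet were characterized by Yamazato \cite{Yam95}, and we claim no novelty for the log-concavity criterion in Lemma \ref{lem:logconcave}. The saddle point approximation of densities goes back to Daniels \cite{Daniels}, and log-concavity is a familiar way of making it uniform \cite{Jensen}. The numerical constants come from an inequality of Fradelizi \cite{Fradelizi}.

\medskip
When $x$ and $y$ are far enough apart, a single saddle point suffices, and it gives the exact constant. Put
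$$H(\gamma):=\ln\frac{\phi_\gamma(x)}{\phi_\gamma(y)},\qquad\hbox{so that}\qquad -H'(\gamma)=\frac{T_\gamma(x)-T_\gamma(y)}{W_\gamma}.$$

\begin{thm}\label{thm:llt}
There is an absolute constant $C_0$ with the following property. Assume (\ref{H1}) and $\ug<\infty$. Let $\gamma>\ug$, $y<x$, $t>0$, and set
$$\sigma:=\sqrt{H''(\gamma)},\qquad\Lambda:=(\gamma-\ug)^2\sigma^2,\qquad\theta:=\frac{T_\gamma(x)-T_\gamma(y)-W_\gamma t}{W_\gamma\,\sigma}.$$
If $\Lambda\ge10$, then
$$U(t,x,y)=\frac{e^{\gamma t}\phi_\gamma(x)\tilde\phi_\gamma(y)}{\sqrt{2\pi}\,W_\gamma\,\sigma}\big(e^{-\theta^2/2}+R\big),\qquad|R|\le C_0\Big(\frac1\Lambda+\frac{\min(1,|\theta|)}{\sqrt\Lambda}\Big).$$
\end{thm}

This identifies the variance and the prefactor of the Gaussian in (\ref{Nadin}), with no periodicity or ergodicity assumption. The proof uses an exponential change of measure in time, as do \cite{CD,DS}.

\subsection{Statement of the results for bounded coefficients}

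\begin{thm}\label{thm:opt}
Assume (\ref{H2}), let $\e>0$ and $\gamma_0:=\ug+\e$. There exists $C=C(\mu,\e)$ such that
$$\frac1{C\sqrt t}\,\inf_{\gamma>\ug}e^{\gamma t}\frac{\phi_\gamma(x)}{\phi_\gamma(y)}\le U(t,x,y)\le\frac C{\sqrt t}\,\inf_{\gamma>\ug}e^{\gamma t}\frac{\phi_\gamma(x)}{\phi_\gamma(y)}$$
for all $t>0$ and $x,y\in\R$ satisfying $T_{\gamma_0}(x)-T_{\gamma_0}(y)\ge W_{\gamma_0}t$. This region contains $\{x-y\ge Ct\}$. In it, the infimum is reached at some $\gamma_*\ge\gamma_0$, and for $t(\gamma_*-\ug)\ge C$ one has
$$U(t,x,y)=\frac{e^{\gamma_*t}\phi_{\gamma_*}(x)\tilde\phi_{\gamma_*}(y)}{W_{\gamma_*}\sqrt{2\pi H''(\gamma_*)}}\,(1+R),\qquad|R|\le\frac{C}{t(\gamma_*-\ug)}.$$
\end{thm}

As a consequence we recover the main theorem of \cite{Nadin}, and we find that its constant stays bounded as $\gamma\to+\infty$.

\begin{cor}\label{cor:Nadin}
Assume (\ref{H2}) and let $\e>0$. Then (\ref{Nadin}) holds for all $t>0$, $x,y\in\R$ and $\gamma\ge\ug+\e$, with a constant $C$ depending only on $\mu$ and $\e$.
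\end{cor}

Some restriction on $(t,x,y)$ is necessary in Theorem \ref{thm:opt}. Take $a\equiv\nu\equiv1$ and $x=y=0$, so that the infimum equals $e^{\ug t}$. If $r=\mathbf 1_{(-1,1)}$, then $\ug$ is an eigenvalue, $U(t,0,0)\ge ce^{\ug t}$, and the upper bound fails. If $r=-\mathbf 1_{(-1,1)}$, then $\ug=0$, the Green function $\int_0^\infty U(t,0,0)dt$ is finite, and the lower bound fails.

In the remaining region, Theorem \ref{thm:main} still applies. At the cost of powers of $t$, it reduces there to a max--min formula.

\begin{prop}\label{prop:maxmin}
Assume (\ref{H2}) and let $K>0$. There exists $C=C(\mu,K)$ such that, for $t\ge1$ and $0\le x-y\le Kt$,
$$\frac{\mathcal M}{Ct}\le U(t,x,y)\le Ct^2\mathcal M,\qquad\hbox{where}\quad\mathcal M:=\sup_{\substack{\alpha<y,\ \beta>x\\ \beta-\alpha\ge1}}\ \min_{\gamma>\lambda(\alpha,\beta)}e^{\gamma t}F_2(\gamma).$$
\end{prop}

The canonical equation $\nu p_t-(\nu ap_x)_x+Wp_x=0$ of \cite{Nadin} is covered as well. Its fundamental solution is $\exp\big(\int_y^x\frac W{2\nu a}\big)U(t,x,y)$, where $U$ corresponds to (\ref{eq}) with $\nu a$ in place of $a$ and with $r=-W^2/(4\nu a)$. The constants in Theorems \ref{thm:main} and \ref{thm:llt} are therefore independent of $W$. If $W\ne0$, the other statements apply after the parabolic scaling that makes $|W|=1$.

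\subsection{Statement of the result in higher dimensions}

\begin{thm}\label{thm:N}
Let $N\ge2$, $z_k:=(2^k,0,\dots,0)\in\R^N$, and let $r=-1$ on $\bigcup_{k\ge1}B(z_k,k)$ and $r=0$ elsewhere. Let $U$ be the fundamental solution of $u_t-\Delta u=r(x)u$. There exist no $\gamma\in\R$, $W\in\R^N$, $C>0$, $\phi:\R^N\to(0,\infty)$ and surjective $T:\R^N\to\R^N$ such that, for all $t>0$ and $x,y\in\R^N$,
\begin{equation}\label{NadinN}
\frac{e^{-C|T(x)-T(y)-Wt|^2/t}}{Ct^{N/2}}\le e^{-\gamma t}\frac{\phi(y)}{\phi(x)}\,U(t,x,y)\le\frac{C\,e^{-|T(x)-T(y)-Wt|^2/Ct}}{t^{N/2}}.
\end{equation}
\end{thm}

Neither $\phi$ nor $T$ is required to solve an equation here.

\section{Properties of the function $S$}

In Sections 2 to 4 we only assume (\ref{H1}).

\subsection{Classical facts and the notion of index}

We use the following facts on regular Sturm--Liouville problems (see \cite{Atkinson,Zettl}). Let $J=(\alpha,\beta)$ be bounded. Let $\lambda(J)=\lambda_1>\lambda_2>\dots$ be the Dirichlet eigenvalues of $L$ in $J$, let $e_k$ be the eigenfunctions normalized in $L^2(\nu\,dx)$, and set $\N_J(s):=\#\{k:\lambda_k>s\}$.
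\begin{itemize}
\item The function $z\mapsto S_z(\alpha,\beta)$ is entire of order at most $1/2$. Its zeros are the $\lambda_k$, they are simple, and it is positive on $(\lambda(J),\infty)$. Moreover $S_z(\beta,\alpha)=-S_z(\alpha,\beta)$.
\item The kernel $U^J=\sum_ke^{\lambda_kt}e_k(x)e_k(y)$ is continuous for $t>0$. For $\mathrm{Re}\,z>\lambda(J)$ and $y\le x$ in $J$,
\begin{equation}\label{Green}
G^J_z(x,y):=\int_0^\infty e^{-zt}U^J(t,x,y)\,dt=\frac{S_z(\alpha,y)S_z(x,\beta)}{S_z(\alpha,\beta)}.
\end{equation}
\item By the min--max principle, for $\alpha<x<\beta$,
\begin{equation}\label{bracket}
\N_{(\alpha,x)}+\N_{(x,\beta)}\le\N_{(\alpha,\beta)}\le\N_{(\alpha,x)}+\N_{(x,\beta)}+1.
\end{equation}
\end{itemize}

Let $n\ge0$ be a measurable function that vanishes on $(\lambda,\infty)$ and satisfies $\int n(s)(1+s^2)^{-1}ds<\infty$. We say that a function $F$, positive on $(\lambda,\infty)$, has \emph{index} $n$ if
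\begin{equation}\label{index}
\frac{F(z)}{F(\gamma)}=\exp\int_{-\infty}^\lambda n(s)\Big(\frac1{z-s}-\frac1{\gamma-s}\Big)ds\qquad\hbox{for }\gamma>\lambda,\ \mathrm{Re}\,z>\lambda.
\end{equation}
Indices add under products, and $1/(z-\lambda)$ has index $\mathbf 1_{(-\infty,\lambda)}$. Differentiating (\ref{index}) gives
\begin{equation}\label{moments}
-(\ln F)'(\gamma)=\int\frac{n(s)\,ds}{(\gamma-s)^2},\qquad(\ln F)''(\gamma)=2\int\frac{n(s)\,ds}{(\gamma-s)^3}.
\end{equation}

\begin{lem}\label{lem:index}
The function $z\mapsto1/S_z(\alpha,\beta)$ has index $\N_J$, where $J=(\alpha,\beta)$. Each of $F_1$ and $F_2$ has an integer-valued index $n$, with locally finitely many jumps, such that $\N_J\le n\le3\N_J$.
\end{lem}

\begin{proof}
The order of $S$ is less than $1$. Hence Hadamard's theorem gives $\sum_k(1+|\lambda_k|)^{-1}<\infty$ and
$$\frac{S_\gamma(\alpha,\beta)}{S_z(\alpha,\beta)}=\prod_k\frac{\gamma-\lambda_k}{z-\lambda_k}.$$
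This proves the first claim. The index of $F_i$ is then $3\N_J-\N_{J'}-\N_{J''}$ for two subintervals $J',J''$ of $J$, and $\N_{J'},\N_{J''}\le\N_J$ by (\ref{bracket}).
\end{proof}

\subsection{Log-concavity and the saddle point}

Fradelizi's inequality \cite{Fradelizi} states that a log-concave probability density $p$ on $\R$, with mean $m$ and variance $\sigma^2$, satisfies
\begin{equation}\label{Frad}
1/\sqrt{12}\le\sigma\,p(m)\le1/\sqrt2.
\end{equation}
(This is the dimension-free form of his Theorem 3 on sections of a convex body through its centroid. Every log-concave density is a limit of marginals of convex bodies.)

\begin{lem}\label{lem:logconcave}
Let $F$ have an integer-valued index $n$, with locally finitely many jumps, such that $n\ge1$ on $(-\infty,\lambda)$ and $n=0$ on $(\lambda,\infty)$. Then $F(\gamma)=\int_0^\infty e^{-\gamma t}f(t)dt$ for $\gamma>\lambda$, where $f$ is positive, continuous and log-concave on $(0,\infty)$, and $e^{-\lambda t}f(t)$ is nondecreasing. Moreover, for every $t>0$, $\E[F](t)$ is well defined and
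\begin{equation}\label{saddle}
\sqrt{\pi/6}\;\E[F](t)\le f(t)\le\sqrt\pi\;\E[F](t).
\end{equation}
\end{lem}

\begin{proof}
We may translate $z$ so that $\lambda=0$.

\smallskip
\emph{Step 1: one elementary factor.} Let $\mathcal C$ be the set of smooth positive functions $f$ on $[0,\infty)$ such that $f'/f$ is nonnegative and nonincreasing. Take $f\in\mathcal C$, $c\ge0$, $k>0$, and define
$$h(t):=\int_0^te^{-cs}f(t-s)\,ds,\qquad g:=f+kh.$$
We claim that $g\in\mathcal C$. The function
$$\omega(t):=\frac{h(t)}{f(t)}=\int_0^te^{-cs}\frac{f(t-s)}{f(t)}\,ds$$
is nondecreasing because $f$ is log-concave, and $c\,\omega\le1$ because $f$ is nondecreasing. Since $h'=f-ch$,
$$\frac{g'}g=\frac{f'/f+k(1-c\,\omega)}{1+k\omega}.$$
The numerator is nonnegative and nonincreasing, while the denominator is positive and nondecreasing. This proves the claim. On Laplace transforms, $f\mapsto g$ is the multiplication by $(z+c+k)/(z+c)$.

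\smallskip
\emph{Step 2: approximation.} For $j\in\mathbb N$, let $n^j$ equal $n$ on $(-j,\infty)$ and $1$ on $(-\infty,-j]$. Let $F^j$ have index $n^j$, with $F^j(1)=F(1)$. The difference $n^j-\mathbf 1_{(-\infty,0)}$ is a.e.\ a finite sum of indicator functions of intervals $(-c-k,-c)$, with $c\ge0$ and $k>0$. So $F^j$ is a positive multiple of $1/z$ times finitely many factors $(z+c+k)/(z+c)$. By Step 1, it is the Laplace transform of some $f^j\in\mathcal C$.

By (\ref{index}), $F^j\to F$ on $(0,\infty)$. As $f^j$ is nondecreasing, $f^j(t)\le\gamma e^{\gamma t}F^j(\gamma)$ for all $\gamma>0$. By Helly's theorem, a subsequence converges pointwise to a nondecreasing log-concave function $f\ge0$. By dominated convergence, the Laplace transform of $f$ is $F$.

\smallskip
\emph{Step 3: the saddle point.} For $\gamma>0$, the probability density $p_\gamma(t):=e^{-\gamma t}f(t)/F(\gamma)$ is log-concave. Its mean is $\tau(\gamma):=-(\ln F)'(\gamma)$ and its variance is $(\ln F)''(\gamma)$. By (\ref{moments}), $\tau$ is strictly decreasing, $\tau(\gamma)\ge1/\gamma$, and $\tau(+\infty)=0$.

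The last property shows that $f$ does not vanish on any interval $(0,t_0)$. Hence $f$ is positive, and therefore continuous, on $(0,\infty)$. For each $t>0$ there is a unique $\gamma_t$ such that $\tau(\gamma_t)=t$, and it is the minimizer of $e^{\gamma t}F(\gamma)$. Applying (\ref{Frad}) to $p_{\gamma_t}$, whose mean is $t$, gives (\ref{saddle}).
\end{proof}

For later use, the monotonicity of $e^{-\lambda t}f(t)$ also gives
\begin{equation}\label{crude}
f(t)\le(\gamma-\lambda)e^{\gamma t}F(\gamma)\qquad\hbox{for all }\gamma>\lambda.
\end{equation}

\section{The upper and lower bounds}

Fix $y\le x$. By Lemma \ref{lem:index}, Lemma \ref{lem:logconcave} applies to $F_1$ and $F_2$ with $\lambda=\lambda(\alpha,\beta)$. Call $f_1$ and $f_2$ their inverse Laplace transforms. They are measurable in $(t,\alpha,\beta)$ by the Post--Widder formula.

\begin{prop}\label{prop:decomp}
If $I=(\alpha_0,\beta_0)$ contains $[y,x]$, then for every $t>0$,
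\begin{equation}\label{decomp}
U^I(t,x,y)=\int_x^{\beta_0}\!\!\int_{\alpha_0}^y\big(f_1+f_2\big)(t)\,\frac{d\alpha\,d\beta}{a(\alpha)a(\beta)}.
\end{equation}
\end{prop}

\begin{proof}
Let $\gamma>\lambda(I)$ and $S=S_\gamma$. Wronskians are constant, so for $\alpha<w<\beta$ and almost everywhere,
\begin{equation}\label{Wronsk}
a(\beta)\,\partial_\beta\frac{S(w,\beta)}{S(\alpha,\beta)}=\frac{S(\alpha,w)}{S(\alpha,\beta)^2},\qquad
-a(\alpha)\,\partial_\alpha\frac{S(\alpha,w)}{S(\alpha,\beta)}=\frac{S(w,\beta)}{S(\alpha,\beta)^2}.
\end{equation}
It follows from (\ref{Green}) that
$$a(\beta)\,\partial_\beta G^{(\alpha,\beta)}_\gamma(x,y)=\frac{S(\alpha,y)}{S(\alpha,\beta)}\,\frac{S(\alpha,x)}{S(\alpha,\beta)}=:D(\alpha,\beta),\qquad-a(\alpha)\,\partial_\alpha D=F_1(\gamma)+F_2(\gamma).$$
Now $D$ vanishes at $\alpha=y$, and $G^{(\alpha_0,\beta)}_\gamma(x,y)$ vanishes at $\beta=x$. Integrating in $\alpha$ and then in $\beta$, we get
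\begin{equation}\label{decompG}
G^I_\gamma(x,y)=\int_x^{\beta_0}\!\!\int_{\alpha_0}^y\big(F_1+F_2\big)(\gamma)\,\frac{d\alpha\,d\beta}{a(\alpha)a(\beta)}.
\end{equation}
By Tonelli's theorem and the injectivity of the Laplace transform, (\ref{decomp}) holds for a.e.\ $t$.

It remains to pass to every $t$. If $y<x$, then $\lambda(\alpha,\beta)\ge\lambda(y,x)$ throughout the domain of integration. The right-hand side of (\ref{decomp}), multiplied by $e^{-\lambda(y,x)t}$, is thus nondecreasing in $t$. A monotone function that agrees a.e.\ with a continuous function agrees with it everywhere.

If $y=x$, let $I_h:=(x-h,x+h)\subset I$. For a.e.\ $t$, $U^I-U^{I_h}$ is the integral restricted to the intervals $(\alpha,\beta)\not\subset I_h$. These contain $(x-h,x)$ or $(x,x+h)$, so $\lambda(\alpha,\beta)$ is bounded below on them. As before, the equality extends to every $t$. Lastly, the eigenfunction expansion shows that $e^{-\gamma t}U^{I_h}(t,x,x)$ is nonincreasing in $t$. Hence $U^{I_h}(t,x,x)\le t^{-1}e^{\gamma t}G_\gamma^{I_h}(x,x)$, which tends to $0$ with $h$ by (\ref{decompG}).
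\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Letting $I\uparrow\R$ in (\ref{decomp}), we obtain by monotone convergence
\begin{equation}\label{decompR}
U(t,x,y)=\int_x^{\infty}\!\!\int_{-\infty}^y\big(f_1+f_2\big)(t)\,\frac{d\alpha\,d\beta}{a(\alpha)a(\beta)}.
\end{equation}
It suffices to apply (\ref{saddle}) to $f_1$ and $f_2$ under the integral.
\end{proof}

\section{The asymptotic equivalent}

Assume $\ug<\infty$ and let $y\le x$. Classically, $U$ is continuous in $t>0$, its Laplace transform $G_z(x,y)$ converges for $\mathrm{Re}\,z>\ug$, and
$$G_\gamma(x,y)=\frac{\phi_\gamma(x)\tilde\phi_\gamma(y)}{W_\gamma}=G_\gamma(y,y)\,e^{H(\gamma)},\qquad\phi_\gamma=\lim_{\beta\to+\infty}\frac{S_\gamma(\cdot,\beta)}{S_\gamma(0,\beta)}.$$

\begin{lem}\label{lem:line}
The functions $G_z(y,y)$ and $G_z(x,y)/G_z(y,y)$ have indices $n_0$ and $n_1$ that vanish on $(\ug,\infty)$ and satisfy
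$$0\le n_0\le1,\qquad\N_{(y,x)}\le n_1\le\N_{(y,x)}+1.$$
\end{lem}

\begin{proof}
With $G^I$ in place of $G$, where $I=(\alpha,\beta)$, the two indices are
$$\N_I-\N_{(\alpha,y)}-\N_{(y,\beta)}\qquad\hbox{and}\qquad\N_{(y,\beta)}-\N_{(x,\beta)},$$
by (\ref{Green}) and Lemma \ref{lem:index}. They satisfy the stated bounds by (\ref{bracket}). As $I\uparrow\R$, one has $G^I_z\to G_z$ by dominated convergence. Along a subsequence, the first index, and the second one minus $\N_{(y,x)}$, converge weakly-$*$ in $L^\infty(-\infty,\ug)$. The kernel in (\ref{index}) is integrable on $(-\infty,\ug)$, so (\ref{index}) passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:llt}]
Write $\delta:=\gamma-\ug$ and $\rho:=\gamma-s$, so that $\rho\ge\delta$ in all the integrals in $s$ below. By (\ref{moments}),
$$\tau:=-H'(\gamma)=\int n_1\rho^{-2}ds,\qquad\sigma^2=2\int n_1\rho^{-3}ds,\qquad\theta=\frac{\tau-t}\sigma.$$
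The probability density $p(t):=e^{-\gamma t}U(t,x,y)/G_\gamma(x,y)$ has characteristic function
$$\frac{G_{\gamma-i\xi}(x,y)}{G_\gamma(x,y)}=e^{i\tau\xi-A+iB},$$
where, by (\ref{index}),
$$A=\int\frac{(n_0+n_1)\,\xi^2}{\rho(\rho^2+\xi^2)}\,ds,\qquad B=\int\frac{n_0\,\xi}{\rho^2+\xi^2}\,ds-\int\frac{n_1\,\xi^3}{\rho^2(\rho^2+\xi^2)}\,ds.$$
Put $\eta:=\sigma\xi$. Using $n_0\le1$ and $\rho\ge\delta$, we find
\begin{equation}\label{AB}
\Big|A-\frac{\eta^2}2\Big|\le\frac{\eta^2+\eta^4}{2\Lambda},\qquad|B|\le\frac{|\eta|+|\eta|^3}{\sqrt\Lambda}.
\end{equation}

We next need decay for large $\eta$. Let $\rho_k:=\gamma-\lambda_k\ge\delta$, where the $\lambda_k$ are the Dirichlet eigenvalues in $(y,x)$. Since $\N_{(y,x)}\ge n_1-1$,
$$\sum_k\frac{\delta^2}{\rho_k^2}=2\delta^2\int\N_{(y,x)}\,\rho^{-3}ds\ge\Lambda-1.$$
Since $n_1\ge\N_{(y,x)}$, and $\ln(1+bv)\ge b\ln(1+v)$ for $b\in[0,1]$ and $v\ge0$,
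$$A\ge\frac12\sum_k\ln\Big(1+\frac{\xi^2}{\rho_k^2}\Big)\ge\frac{\Lambda-1}2\ln\Big(1+\frac{\eta^2}\Lambda\Big)\ge4\ln\Big(1+\frac{\eta^2}{10}\Big).$$
In the last step we used $\Lambda\ge10$ and the fact that $\Lambda\ln(1+\eta^2/\Lambda)$ increases with $\Lambda$. Thus both $e^{-A}$ and $e^{-\eta^2/2}$ are at most $(1+\eta^2/10)^{-4}$.

Fourier inversion now gives $\sigma p(t)=\frac1{2\pi}\int_\R e^{-A}\cos(\theta\eta+B)\,d\eta$, and
$$\big|e^{-A}\cos(\theta\eta+B)-e^{-\eta^2/2}\cos(\theta\eta)\big|\le\frac{|A-\eta^2/2|+B^2/2+|B|\,|\sin\theta\eta|}{(1+\eta^2/10)^4}.$$
One has $|\sin\theta\eta|\le(1+|\eta|)\min(1,|\theta|)$. By (\ref{AB}), the integral of the right-hand side is therefore at most an absolute constant times $1/\Lambda+\min(1,|\theta|)/\sqrt\Lambda$. We conclude because $\int_\R e^{-\eta^2/2}\cos(\theta\eta)\,d\eta=\sqrt{2\pi}\,e^{-\theta^2/2}$.
\end{proof}

\section{Proof of the estimates for bounded coefficients}

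In this section (\ref{H2}) holds, so that $|\ug|\le\mu^2$. The positive constants $c,C$ depend only on $\mu$ and $\e$ (on $\mu$ and $K$ in Section \ref{sec:maxmin}), and $X\asymp Y$ means $cY\le X\le CY$. We write
$$\delta:=\gamma-\ug,\qquad d:=x-y,\qquad q:=\gamma\nu-r,\qquad\Phi(\gamma):=\gamma t+H(\gamma).$$

\subsection{Dependence of $\phi_\gamma$ on $\gamma$}

\begin{lem}\label{lem:H}
If $\delta\ge\e$ and $d\ge0$, then
$$G_\gamma(y,y)\asymp\delta^{-1/2},\qquad|H(\gamma)|\le Cd\,\delta^{1/2},\qquad-H'(\gamma)\asymp d\,\delta^{-1/2},\qquad H''(\gamma)\asymp d\,\delta^{-3/2}.$$
\end{lem}

\begin{proof}
The function $w:=-a\phi_\gamma'/\phi_\gamma$ solves $w'=w^2/a-q$ on the whole line. For $\delta\ge\e/2$ one has $|q|\le C\delta$. Hence $|w|\le C\sqrt\delta$, since otherwise $w$ would blow up in one direction.

If $\delta\ge4\mu^2$, then $q\ge\delta/(2\mu)$. In that case $S_\gamma(\cdot,\beta)$ is decreasing, so $w\ge0$. Moreover $w'\le\mu w^2-\delta/(2\mu)$, which forces $w\ge\sqrt{\delta/(2\mu^2)}$, since otherwise $w$ would become negative. By reflection, $\tilde w:=a\tilde\phi_\gamma'/\tilde\phi_\gamma$ satisfies the same bounds as $w$.

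As $G_\gamma(y,y)=1/(w+\tilde w)(y)$, the first estimate holds for $\delta\ge4\mu^2$. It extends to $\delta\ge\e$ because $0\le-\partial_\gamma\ln G_\gamma(y,y)\le1/\delta$, by (\ref{moments}) and $0\le n_0\le1$.

Next, $H=-\int_y^xw/a$. Thus $|H|\le Cd\sqrt\delta$ for $\delta\ge\e/2$, and $-H\ge cd\sqrt\delta$ for $\delta\ge4\mu^2$. By (\ref{moments}) and Lemma \ref{lem:line}, $H$ is convex, $H''$ is nonincreasing and $H''\le-2H'/\delta$. For any $M>0$,
$$\frac{H(\gamma)-H(\gamma+M\delta)}{M\delta}\le-H'(\gamma)\le\frac{H(\gamma-\delta/2)-H(\gamma)}{\delta/2}.$$
A large fixed $M$ gives the estimate on $H'$. Similarly,
$$\frac{H'(\gamma+M\delta)-H'(\gamma)}{M\delta}\le H''(\gamma)\le\frac{-2H'(\gamma)}\delta,$$
and another large fixed $M$ gives the estimate on $H''$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt} and Corollary \ref{cor:Nadin}}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
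The hypothesis reads $\Phi'(\gamma_0)\le0$. By Lemma \ref{lem:H}, it implies $d>0$, and it holds when $d\ge Ct$. The function $\Phi$ is strictly convex and $\Phi'(+\infty)=t>0$, so it has a unique minimizer $\gamma_*\ge\gamma_0$. Let $\delta_*:=\gamma_*-\ug$. At $\gamma=\gamma_*$ we have $\theta=0$ and, by Lemma \ref{lem:H},
$$t\asymp d\,\delta_*^{-1/2},\qquad\sigma^2\asymp t/\delta_*,\qquad\Lambda\asymp t\delta_*,\qquad G_{\gamma_*}(y,y)/\sigma\asymp t^{-1/2}.$$
If $t\delta_*$ exceeds a large constant, Theorem \ref{thm:llt} gives both the asymptotic formula and $U\asymp t^{-1/2}e^{\Phi(\gamma_*)}$. Otherwise $t\le C$, $d^2\le Ct$ and $|\Phi(\gamma_*)|\le Ct\delta_*\le C$. The same two-sided estimate then follows from (\ref{Aronson}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Nadin}]
Here $d$ may have either sign; exchanging $x$ and $y$ changes $H$ into $-H$. Put
$$\gamma_0:=\ug+\e/2,\qquad Z:=\ln\big(\sqrt t\,U(t,x,y)\big),\qquad Q:=\delta\,\Phi'(\gamma)^2/t.$$
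Since $W_\gamma=1/G_\gamma(0,0)\asymp\sqrt\delta$, we have to show that
\begin{equation}\label{goal}
-C-CQ\le Z-\Phi(\gamma)\le C-cQ.
\end{equation}

Suppose first that $\Phi'(\gamma_0)\le0$. Then $|Z-\Phi(\gamma_*)|\le C$ by Theorem \ref{thm:opt}. Integrating the estimate on $H''$ twice from $\gamma_*$, and using $t\asymp d\,\delta_*^{-1/2}$, we get
$$|\Phi'(\gamma)|\asymp d\,\big|\delta_*^{-1/2}-\delta^{-1/2}\big|,\qquad\Phi(\gamma)-\Phi(\gamma_*)\asymp\frac{d\,(\sqrt\delta-\sqrt{\delta_*})^2}{\sqrt{\delta_*}}\asymp Q.$$
This proves (\ref{goal}).

Suppose now that $\Phi'(\gamma_0)>0$. If $d\ge0$, Lemma \ref{lem:H} gives $d\le Ct$, and $-H'\le-(1-c)H'(\gamma_0)\le(1-c)t$ on $[\ug+3\e/4,\infty)$. Thus $\Phi'\asymp t$ on this half-line. If $d<0$, then $\Phi'(\gamma)\asymp t+|d|\delta^{-1/2}$. In both cases,
$$Q\asymp\delta t+d^2/t,\qquad\Phi(\gamma)\ge\Phi(\gamma_0)+c\,\delta t,\qquad|\Phi(\gamma)|\le C\big(\delta t+|d|\sqrt\delta\big)\le CQ.$$
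The lower bound in (\ref{goal}) then follows from (\ref{Aronson}).

For the upper bound we use two inequalities:
$$Z\le\Phi(\gamma_0)+C+Ct-c\,d^2/t,\qquad Z\le\Phi(\gamma_0)+C+\tfrac12\ln\max(t,1).$$
The first one comes from (\ref{Aronson}) and $|\Phi(\gamma_0)|\le C(t+|d|)$. It implies the second one for $t\le1$. For $t>1$, note that $U(1,\cdot,y)\le C\phi_{\gamma_0}/\phi_{\gamma_0}(y)$ by (\ref{Aronson}) and Lemma \ref{lem:H}, and compare $U$ with the solution $e^{\gamma_0t}\phi_{\gamma_0}$. Now take a convex combination of the two inequalities, with a small fixed weight on the first one. Together with $\Phi(\gamma_0)\le\Phi(\gamma)-c\,\delta t$, it gives the upper bound in (\ref{goal}).
\end{proof}

\subsection{Proof of Proposition \ref{prop:maxmin}}\label{sec:maxmin}

\begin{proof}
For $J=(\alpha,\beta)$, let $\ell:=\beta-\alpha$ and $m(J):=\min_{\gamma>\lambda(J)}e^{\gamma t}F_2(\gamma)$. The Wronskian identity
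$$S(\alpha,x)S(y,\beta)-S(\alpha,y)S(x,\beta)=S(y,x)S(\alpha,\beta)$$
shows that $F_1\le F_2$. Also, $|\lambda(J)|\le C$ when $\ell\ge1$. We split the integral (\ref{decompR}) according to $\ell$.

\smallskip
\emph{Long intervals.} Fix $\gamma_1=\gamma_1(\mu)$ such that $q\ge\mu$. Then $S_{\gamma_1}$ increases with the interval, and $S_{\gamma_1}(\alpha,\beta)\ge\mu^{-1}\sinh\ell$. Hence $F_2(\gamma_1)\le Ce^{-\ell}$ for $\ell\ge1$. By (\ref{crude}), both $f_1+f_2$ and $m(J)$ are at most $Ce^{Ct-\ell}$. On the other hand, $U\ge ce^{-Ct}$ by (\ref{Aronson}). So we can fix $K'\ge1$ such that the intervals with $\ell>K't$ contribute at most $U/2$ to (\ref{decompR}) and satisfy $m(J)\le U$.

\smallskip
\emph{Intervals with $1\le\ell\le K't+2$.} By the min--max principle, $\N_J(s)\le C\ell(\mu^2-s)_+^{1/2}$. Lemma \ref{lem:index} and (\ref{moments}) then give $-(\ln F_2)'(\gamma)\le C\ell\gamma^{-1/2}$ for $\gamma\ge2\mu^2$. Therefore the minimizer associated with $F_2$ satisfies $\gamma_t\le C$. Moreover (\ref{moments}) gives $t\ge1/(\gamma_t-\lambda(J))$, and then $(\ln F_2)''(\gamma_t)\le2t^2$. By (\ref{saddle}) and (\ref{crude}),
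\begin{equation}\label{moderate}
c\,m(J)/t\le f_1(t)+f_2(t)\le C\,m(J).
\end{equation}
These intervals thus contribute at most $Ct^2\mathcal M$.

\smallskip
\emph{Intervals with $\ell<1$.} They occur only if $d<1$, and they lie in $I:=(y-1,x+1)$. Their contribution is at most $U^I(t,x,y)$. By the eigenfunction expansion and (\ref{Aronson}) at time $1$, this is at most $Ce^{\lambda(I)t}$. For $J=I$, the function $F_2$ is decreasing and $\gamma_t\le C$, so $m(I)\ge e^{\lambda(I)t}F_2(C)\ge ce^{\lambda(I)t}$. The upper bound follows.

\smallskip
For the lower bound, it remains to show that $U\ge c\,m(J)/t$ when $1\le\ell\le K't$. Let $\ell\ge1$ and $\lambda(J)<\gamma\le C$. The function $v:=a\,\partial_\beta\ln S_\gamma(\alpha,\beta)$ satisfies $\partial_\beta v=q-v^2/a\le C-v^2/\mu$, whence $v\le C(1+1/\ell)\le C$. By (\ref{Wronsk}), $S(y,\beta)/S(\alpha,\beta)$ increases with $\beta$. Therefore $\partial_\beta\ln F_2\ge-C$, and symmetrically $-\partial_\alpha\ln F_2\ge-C$.

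Now let $J'\supset J$ be obtained by moving each endpoint of $J$ by at most $1$. The minimizer associated with $J'$ belongs to $(\lambda(J),C]$. Applying the last two bounds at this value of $\gamma$, we get $m(J')\ge c\,m(J)$. We conclude by integrating the left inequality of (\ref{moderate}) over these intervals $J'$.
\end{proof}

\section{The counter-example in higher dimensions}

The idea is that (\ref{NadinN}) forces every point to lie near a typical long path, whereas long paths avoid the centers of the balls.

\begin{proof}[Proof of Theorem \ref{thm:N}]
Assume that (\ref{NadinN}) holds. The constants below may depend on the data in (\ref{NadinN}), but not on $k$. Let $g_t$ be the heat kernel of $\Delta$, and let $b$ be the associated Brownian bridge from $0$ to $0$ on $[0,t]$. Then
\begin{equation}\label{FK}
U(t,x,w)=g_t(x-w)\;\mathbb E\exp\int_0^tr\Big(w+\frac st(x-w)+b_s\Big)ds,
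\end{equation}
and $\mathbb P(\sup_{s\le s_0}|b_s|\ge R)\le Ce^{-cR^2/s_0}$ for $s_0\le t$.

If $W=0$, then (\ref{NadinN}) gives $U(t,z_k,z_k)\ge c\,U(t,-z_k,-z_k)$ for all $t$ and $k$. As $k\to\infty$, (\ref{FK}) turns this into $e^{-t}\ge c$ for all $t$, which is absurd. So $W\neq0$.

Take $t=1$ and multiply the estimates (\ref{NadinN}) written at $(x,y)$ and at $(y,x)$. The function $\phi$ cancels. Since $e^{-1}g_1\le U(1,\cdot,\cdot)\le g_1$, we obtain $1+|T(x)-T(y)|\asymp1+|x-y|$.

Let $k$ be large, $z:=z_k$ and $t:=k^{3/2}$. Choose $x_\pm$ such that $T(x_\pm)=T(z)\pm Wt$. Then $|x_\pm-z|\asymp t$. Three applications of (\ref{NadinN}), and the symmetry of $U$, give
\begin{equation}\label{three}
U(2t,x_+,x_-)\le Ct^{N/2}\,U(t,x_+,z)\,U(t,x_-,z).
\end{equation}

We first bound the right-hand side. For a small fixed $\kappa>0$, the path from $z$ to $x_\pm$ in (\ref{FK}) stays in $B(z,k)$ during $[0,\kappa k]$, except with probability $Ce^{-ck}$. Hence
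$$U(t,x_\pm,z)\le Ce^{-ck}g_t(x_\pm-z).$$

We now bound the left-hand side. As $N\ge2$, there is a unit vector $e$ with $e\cdot(x_\pm-z)\ge0$ for both signs. For $s\in[0,1]$ and $k$ large,
$$|4(1-s)ke+s(x_\pm-z)|\ge\max\big(4(1-s)k,\ s|x_\pm-z|\big)\ge3k.$$
Let $w\in B(z+4ke,1)$. The segments $[w,x_\pm]$ then remain at distance between $2k$ and $Ct$ from $z$. Consequently $r=0$ in their open $k$-neighborhoods. Since $t=o(k^2)$, one has $\sup|b|<k$ with probability at least $1/2$. Moreover $|x_\pm-w|^2\le|x_\pm-z|^2+Ck^2$. It follows that
$$U(t,x_\pm,w)\ge\tfrac12\,g_t(x_\pm-w)\ge\tfrac12\,e^{-C\sqrt k}g_t(x_\pm-z).$$
Using the semi-group property and keeping only these $w$ in the integral, we obtain
$$U(2t,x_+,x_-)\ge c\,e^{-C\sqrt k}g_t(x_+-z)\,g_t(x_--z).$$
Inequality (\ref{three}) now gives $e^{-C\sqrt k}\le Ck^{3N/4}e^{-ck}$, which is false for large $k$.
\end{proof}

\section{Conclusion}

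In dimension $1$, the fundamental solution is determined up to a factor $\sqrt6$ by positive solutions of an ordinary differential equation, under no hypothesis beyond (\ref{H1}). Two refinements are not settled here. First, the constants $\sqrt{\pi/6}$ and $\sqrt\pi$ come from an inequality valid for all log-concave densities, and we do not claim that they are optimal for heat kernels. Second, outside the region of Theorem \ref{thm:opt}, our estimate up to constants involves the double integral $V$, and the simpler formula of Proposition \ref{prop:maxmin} loses powers of $t$.

In dimension $N\ge2$, Theorem \ref{thm:N} shows that boundedness of the coefficients is not enough for an estimate of the form (\ref{Nadin}). A positive result requires some further structure, such as the periodicity assumed in \cite{Norris}.

\begin{thebibliography}{99}

\bibitem{Aronson} D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, \emph{Bull. Amer. Math. Soc.} 73 (1967), 890--896.

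\bibitem{Atkinson} F. V. Atkinson, \emph{Discrete and Continuous Boundary Problems}, Academic Press, 1964.

\bibitem{BS} A. N. Borodin, P. Salminen, \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed., Birkh\"auser, 2002.

\bibitem{CD} J. \v Cern\'y, A. Drewitz, Quenched invariance principles for the maximal particle in branching random walk in random environment and the parabolic Anderson model, \emph{Ann. Probab.} 48 (2020), 94--146.

\bibitem{Daniels} H. E. Daniels, Saddlepoint approximations in statistics, \emph{Ann. Math. Statist.} 25 (1954), 631--650.

\bibitem{DS} A. Drewitz, L. Schmitz, Invariance principles and log-distance of F-KPP fronts in a random medium, arXiv:2102.01047.

\bibitem{FS} E. B. Fabes, D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} 96 (1986), 327--338.

\bibitem{Fradelizi} M. Fradelizi, Hyperplane sections of convex bodies in isotropic position, \emph{Beitr\"age Algebra Geom.} 40 (1999), 163--183.

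\bibitem{JS} W. Jedidi, T. Simon, Diffusion hitting times and the bell-shape, \emph{Statist. Probab. Lett.} 102 (2015), 38--41.

\bibitem{Jensen} J. L. Jensen, \emph{Saddlepoint Approximations}, Oxford University Press, 1995.

\bibitem{Kent} J. T. Kent, Eigenvalue expansions for diffusion hitting times, \emph{Z. Wahrsch. Verw. Gebiete} 52 (1980), 309--319.

\bibitem{Kwasnicki} M. Kwa\'snicki, A new class of bell-shaped functions, arXiv:1710.11023.

\bibitem{Nadin} G. Nadin, Gaussian estimates for general parabolic operators in dimension 1, arXiv:2310.01048.

\bibitem{Nolen} J. Nolen, A central limit theorem for pulled fronts in a random medium, \emph{Netw. Heterog. Media} 6 (2011), 167--194.

\bibitem{Norris} J. R. Norris, Long-time behaviour of heat flow: global estimates and exact asymptotics, \emph{Arch. Rational Mech. Anal.} 140 (1997), 161--195.

\bibitem{NS} J. R. Norris, D. W. Stroock, Estimates on the fundamental solution to heat flows with uniformly elliptic coefficients, \emph{Proc. London Math. Soc.} 62 (1991), 373--402.

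\bibitem{Tsuchida} T. Tsuchida, Long-time asymptotics of heat kernels for one-dimensional elliptic operators with periodic coefficients, \emph{Proc. London Math. Soc.} 97 (2008), 450--476.

\bibitem{Yam90} M. Yamazato, Hitting time distributions of single points for 1-dimensional generalized diffusion processes, \emph{Nagoya Math. J.} 119 (1990), 143--172.

\bibitem{Yam95} M. Yamazato, On strongly unimodal infinitely divisible distributions of class CME, \emph{Theory Probab. Appl.} 40 (1995), 518--532.

\bibitem{Zettl} A. Zettl, \emph{Sturm--Liouville Theory}, American Mathematical Society, 2005.

\end{thebibliography}

\end{document}
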